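\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cl}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{obs}[theo]{Observation}
\newtheorem{problem}[theo]{Problem}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\VC}{\mbox{VC-dim}}
\newcommand{\Mk}{\mathrm{Mk}}
\newcommand{\disjS}{\mbox{\sc Disj}_n\!\mid_{\cS\times\cS}}

\title{Disjointness on Set Systems of Bounded VC Dimension:\\ The Tight Bound and Its Leading Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice and Bob hold two members of a set system on $n$ points with VC dimension at most $d$, and want to know whether they are disjoint. About $d\log(n/d)$ bits always suffice, since Alice can name her set. Bhattacharya, Chakraborty, Ghosh, Mishra and Paraashar found set systems on which randomized protocols need $\Omega(d\log(n/d)/\log\log(n/d))$ bits, and conjectured that the denominator can be removed. We prove the conjecture for every $d\ge2$, and observe that it fails for $d=1$.

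We then study the leading constant. We construct set systems that need $(d-1)\log(n/d)-O(d\log\log(n/d))$ bits at every constant error below $1/2$. Naming the set is therefore optimal up to a factor $1+o(1)$ once $d$ and $n/d$ both grow. For fixed $d$ we give new protocols showing that $d-1$ is the exact coefficient of $\log n$ for sets of size $n^{o(1)}$, that it is correct up to an additive $O(1/d)$ for arbitrary set systems, and that it is exact for arbitrary set systems in the limit where the error tends to $1/2$.
\end{abstract}

\section{Introduction}

Communication complexity~\cite{Yao79} measures how much two players must tell each other in order to evaluate a function. The Vapnik--Chervonenkis (VC) dimension~\cite{VC71} measures how rich a set system is. This paper asks how closely the second quantity controls the first for the disjointness function.

We begin with the definitions. A set $Y\subseteq[n]$ is \emph{shattered} by $\cS\subseteq2^{[n]}$ if each subset of $Y$ equals $Y\cap A$ for some $A\in\cS$. The largest size of a shattered set is $\VC(\cS)$. In the problem $\disjS$, Alice receives $A\in\cS$, Bob receives $B\in\cS$, and they must decide whether $A\cap B=\emptyset$. We write $R_\eps(f)$ for the least worst case cost of a public coin protocol for $f$ that errs with probability at most $\eps$ on each input. The number of rounds is unrestricted, and the last bit sent is the answer. Put
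$$
R_\eps(n,d)=\max\left\{R_\eps(\disjS)\,:\,\cS\subseteq2^{[n]},\ \VC(\cS)\le d\right\}.
$$
We omit the subscript when $\eps=1/3$.

Unrestricted disjointness has randomized complexity $\Theta(n)$~\cite{KS92,Raz92,BJKS04}. The sets of size at most $d$ form a system of VC dimension $d$, on which H{\aa}stad and Wigderson~\cite{HW07} showed that $O(d)$ bits suffice, whatever the value of $n$. For a general system, the Sauer--Shelah Lemma~\cite{Sau72,She72,VC71} gives $|\cS|\le\sum_{i\le d}\binom ni\le(en/d)^d$, and hence
\begin{equation}\label{eq:trivial}
R(n,d)\le d\log(en/d)+2.
\end{equation}
Bhattacharya, Chakraborty, Ghosh, Mishra and Paraashar~\cite{BCGMP} showed that bounded VC dimension does not behave like sparsity. They proved lower bounds of order $d\log(n/d)$ for one way protocols and for computing $A\cap B$. For disjointness with interaction, a construction with points and lines gave them
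$$
R(n,d)=\Omega\left(d\,\frac{\log(n/d)}{\log\log(n/d)}\right).
$$
They conjectured that the truth is $\Omega(d\log(n/d))$, and showed that their instance could not prove this. We know of no later improvement of the general bound. Our first result settles the conjecture in the whole range.

\begin{theo}\label{thm:order}
For all $2\le d\le n$ we have $R(n,d)=\Theta\left(d\log\frac{en}{d}\right)$. In contrast, $R(n,1)=O(1)$.
\end{theo}

The order of magnitude is not the difficult part. Appendix~\ref{app:lines} removes the $\log\log$ factor for lines in the plane by a short reduction. A finer question is whether randomness and interaction save even a constant factor over~\eqref{eq:trivial}. Our main theorem shows that for large $d$ they do not.

\begin{theo}\label{thm:lower}
There are absolute constants $C$ and $L_0$ with the following property. Let $d\ge2$ and $L=\log(n/d)\ge L_0$. Then there exists $\cS\subseteq2^{[n]}$ with $\VC(\cS)\le d$, whose members have size $O(dL^3)$, such that
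$$
R_\eps(\disjS)\ \ge\ (d-1)L-Cd\log L\qquad\text{for all }\eps\le\frac12-\frac1L .
$$
In particular, $R(n,d)=(1+o(1))\,d\log(n/d)$ whenever $d\to\infty$ and $n/d\to\infty$.
\end{theo}

For fixed $d$, this leaves a gap between $(d-1)\log n$ and $d\log n$. The next result shows that the loss of one $\log n$ comes from the problem and not from our analysis.

\begin{theo}\label{thm:upper}
Fix $d\ge2$ and $\gamma>0$. The following hold for all sufficiently large $n$ and all $\cS\subseteq2^{[n]}$ with $\VC(\cS)\le d$.
\begin{enumerate}
\item If the members of $\cS$ have size at most $s$, where $1\le s\le n$, then $R(\disjS)\le(d-1+\gamma)\log n+\log s$.
\item $R(\disjS)\le\left(d-1+\frac{12}{d+4}+\gamma\right)\log n$.
\item $R_\eps(\disjS)\le(d-1+\gamma)\log n$, for some $\eps<1/2$ that depends only on $d$ and $\gamma$.
\end{enumerate}
\end{theo}

By part (3), for every $d\ge2$ the coefficient $d-1$ is the best possible in a lower bound that holds at all constant errors. Table~\ref{tab} summarizes the results.

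\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
Regime & Previously known~\cite{BCGMP} & This paper\\
\hline\hline
$2\le d\le n/4$ & $\Omega\big(d\frac{\log(n/d)}{\log\log(n/d)}\big)$ & $\Theta(d\log\frac nd)$\\
$d\to\infty$ and $n/d\to\infty$ & as above & $(1+o(1))\,d\log\frac nd$\\
\hline
$d$ fixed & $\Omega\big(\frac{\log n}{\log\log n}\big)$ & $(d-1+O(\frac1d)+o(1))\log n$\\
$d$ fixed, sets of size $n^{o(1)}$ & & $(d-1+o(1))\log n$\\
$d$ fixed, $n\to\infty$, then $\eps\to\frac12$ & & $(d-1+o(1))\log n$\\
\hline
\end{tabular}
\caption{The largest randomized complexity of $\disjS$ over set systems of VC dimension at most $d$, for $d\ge2$. The error is $1/3$ except in the last row.}
\label{tab}
\end{table}

Several of our tools come from earlier work. Lemma~\ref{lem:rect} is a large alphabet form of Razborov's rectangle lemma~\cite{Raz92}, with ratio close to one as in Braun et al.~\cite{BFPS}. Its proof uses the conditioning of Bar-Yossef et al.~\cite{BJKS04}. Lemma~\ref{lem:sample} transfers it to a small random submatrix. There we describe a rectangle by a few of its rows, as in~\cite{GGR98}, and add a multiple of the uniform distribution, in the spirit of Chakrabarti and Regev~\cite{CR12}. The protocols rest on the low crossing paths of Chazelle and Welzl~\cite{CW89}, and on interactive hashing of the kind used by Braverman and Rao~\cite{BR14}.

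\subsection*{Notations}

We write $[n]=\{1,\dots,n\}$, $\log$ for the binary logarithm, $\triangle$ for symmetric difference, and $z_+=\max\{z,0\}$. The \emph{density} of a subset $X$ of a finite set $\Omega$ is $|X|/|\Omega|$. Let $g$ be a function of two variables, and let $X,Y$ be nonempty sets or lists. Then $g(X,Y)$ is the average of $g(x,y)$ over $x\in X$ and $y\in Y$. A single element is treated as a list of length one.

\section{The lower bound (Theorems~\ref{thm:order} and~\ref{thm:lower})}\label{sec:lower}

The hard instance is a random code. A word $x\in\Omega=[q]^k$ represents the set $\{(i,x_i):i\in[k]\}$, so two sets intersect exactly where their words agree. We bound rectangles of $\Omega\times\Omega$ in Section~\ref{sec:rect}, pass to a random sample in Section~\ref{sec:sample}, and control the VC dimension in Section~\ref{sec:hard}.

For $b\in\{0,1\}$, let $p_b$ be the probability that two independent uniform words agree in exactly $b$ positions, and let $\mu_b$ be the uniform distribution on such pairs. Put $\beta=1/p_0$. Since $p_1=kp_0/(q-1)$, both $p_0$ and $p_1$ are at least $1/(\beta q)$. With $L=\log(n/d)$, we fix the parameters
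$$
\delta=\frac1{10L},\qquad k=\left\lceil\frac{32dL}{\delta^2}\right\rceil,\qquad q=\left\lfloor\frac nk\right\rfloor,\qquad N=\left\lfloor\frac{\delta q^d}{16\beta\binom kd}\right\rfloor,
$$
$$
\eta=\frac1{8N^2},\qquad r=\left\lceil\frac{6\beta qk\ln q}{\delta^2}\right\rceil,\qquad M=\left\lceil\frac{2r\beta}{\delta}\right\rceil .
$$
As $kq\le n$, we may regard $[k]\times[q]$ as a subset of $[n]$.

\begin{obs}\label{obs:par}
If $L_0$ is large enough, then $q\ge3$, $\beta\le e^d$, $N\ge M$, and
$$
\log N\ge dL-O(d\log L),\qquad\log M\le L+O(d\log L),\qquad e^{-\delta^2k/8}<\delta\eta^2 .
$$
\end{obs}
\begin{proof}
We have $k=\Theta(dL^3)$ and $q=\Theta(2^L/L^3)$. So $\beta\le e^{2k/q}\le e^d$ and $\binom kd\le(ek/d)^d=L^{O(d)}$. This gives the bounds on $\log N$ and $\log M$, and these imply $N\ge M$ because $d\ge2$. Finally, $N\le2^{dL}$ gives $\delta\eta^2\ge2^{-4dL}/(640L)>e^{-4dL}\ge e^{-\delta^2k/8}$.
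\end{proof}

\subsection{Rectangles of the full problem}\label{sec:rect}

\begin{lem}\label{lem:rect}
Every rectangle $R=X\times Y\subseteq\Omega\times\Omega$ satisfies $\mu_1(R)\ge(1-\delta)\mu_0(R)-e^{-\delta^2k/8}$.
\end{lem}
\begin{proof}
We may assume that $\alpha=\mu_0(R)\ge e^{-\delta^2k/8}$. Draw $(x,y)$ from $\mu_0$ conditioned on $R$, and draw a uniform $\sigma\in\{0,1\}^k$ independently. Let $(v_i,w_i)$ be $(x_i,y_i)$ if $\sigma_i=0$, and $(y_i,x_i)$ otherwise. We measure entropy in nats. Given $\sigma$, the pair $(v,w)$ is uniform on $\alpha(q(q-1))^k$ points, and $H(v\mid\sigma)\le k\ln q$. By subadditivity,
$$
\sum_{i=1}^k\big(\ln(q-1)-H(w_i\mid\sigma,v)\big)\le\ln(1/\alpha)\le\delta^2k/8 .
$$
Let $\Delta_i$ be the expected $\ell_1$ distance between the law of $w_i$ given $(\sigma,v)$ and the uniform law on $[q]\setminus\{v_i\}$. The inequalities of Pinsker and Jensen give $\frac1k\sum_i\Delta_i\le\delta/2$.

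Fix $i$, and let $\mu_{1,i}$ be uniform on the pairs that agree only in position $i$. Now drop the conditioning on $R$. For each $j\ne i$, draw $\sigma_j$ and a uniform pair $(x_j,y_j)$ of distinct symbols, and put $\omega=(\sigma_j,v_j)_{j\ne i}$. Given $\omega$, the lists $(x_j)_{j\ne i}$ and $(y_j)_{j\ne i}$ are independent. Let $\phi(a)$ be the probability, given $\omega$, that $x\in X$ when $x_i$ is set to $a$. Define $\psi(a)$ in the same way for $y\in Y$. For a uniform triple $(a,b,c)$ of distinct symbols, independent of $\omega$,
$$
\alpha=\E[\phi(a)\psi(b)]\qquad\text{and}\qquad\mu_{1,i}(R)=\E[\phi(c)\psi(c)].
$$
Since $\phi$ and $\psi$ are nonnegative,
\begin{equation}\label{eq:cut}
\phi(c)\psi(c)\ge\phi(a)\psi(b)-\phi(a)\big(\psi(b)-\psi(c)\big)_+-\psi(b)\big(\phi(a)-\phi(c)\big)_+ .
\end{equation}
Let $\bar\psi_a$ be the mean of $\psi$ on $[q]\setminus\{a\}$. By the symmetry between $b$ and $c$, the first subtracted term has expectation
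$$
\tfrac12\,\E\big[\phi(a)\,|\psi(b)-\psi(c)|\big]\le\E\big[\phi(a)\,|\psi(b)-\bar\psi_a|\big].
$$
By Bayes' rule, the right side is $\alpha$ times the expected $\ell_1$ distance in the definition of $\Delta_i$, conditioned on $\sigma_i=0$. The second subtracted term is bounded in the same way with $\sigma_i=1$. So~\eqref{eq:cut} gives $\mu_{1,i}(R)\ge\alpha(1-2\Delta_i)$. Averaging over $i$ proves the lemma.
\end{proof}

\subsection{Rectangles of a random sample}\label{sec:sample}

Let $f_b(x,y)$ be $1/p_b$ if $x$ and $y$ agree in exactly $b$ positions, and $0$ otherwise. For $t\ge0$ put
$$
g_t=f_0-f_1-t(f_0+1).
$$
Note that $g_t\le\beta$. Lemma~\ref{lem:rect} and Observation~\ref{obs:par} imply that
\begin{equation}\label{eq:ambient}
g_\delta(X,Y)<0\qquad\text{for all }X,Y\subseteq\Omega\text{ of density at least }\eta .
\end{equation}
Let $x^1,\dots,x^N,y^1,\dots,y^N$ be independent uniform words.

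\begin{lem}\label{lem:sample}
With probability at least $7/8$, all $I,J\subseteq[N]$ satisfy $\sum_{i\in I,\,j\in J}g_{7\delta}(x^i,y^j)\le\beta MN$.
\end{lem}

We first show that any list of words is represented well by a short one.

\begin{cl}\label{cl:short}
For every nonempty list $X$ of words there is a list $X'$ of $r$ entries of $X$, with repetitions allowed, such that for all $y\in\Omega$,
$$
g_{6\delta}(X,y)\ge0\ \Longrightarrow\ g_{4\delta}(X',y)\ge0\ \Longrightarrow\ g_{2\delta}(X,y)\ge0 .
$$
\end{cl}
\begin{proof}
Sample the entries of $X'$ independently and uniformly from $X$. Fix $y$, and write $F_b=f_b(X,y)$ and $F'_b=f_b(X',y)$. The variable $rp_bF'_b$ is binomial with mean $rp_bF_b$. By Bernstein's inequality,
$$
\Pr\big[|F'_b-F_b|>\delta(F_b+1)\big]\le2e^{-\delta^2rp_b/3}\le2q^{-2k}.
$$
So some $X'$ satisfies $|F'_b-F_b|\le\delta(F_b+1)$ for all $y$ and both values of $b$. Write $G_t=g_t(X,y)$ and $G'_t=g_t(X',y)$.

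If $G_{6\delta}\ge0$, then $F_1\le F_0$, and so $G'_{4\delta}\ge G_{4\delta}-2\delta(F_0+1)=G_{6\delta}\ge0$. If $G'_{4\delta}\ge0$, then
$$
0\le G_{4\delta}+\delta(F_0+1)+\delta(F_1+1)=G_{2\delta}-\delta(F_0-F_1)\le(1-\delta)G_{2\delta},
$$
where the last step uses $G_{2\delta}\le F_0-F_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
For a list $X'$ of $r$ words, let $Y(X')=\{y\in\Omega:g_{4\delta}(X',y)\ge0\}$ and
$$
Z(X')=\begin{cases}Y(X'),&\text{if $Y(X')$ has density less than }\eta,\\ \{x\in\Omega:g_\delta(x,Y(X'))\ge0\},&\text{otherwise.}\end{cases}
$$
By~\eqref{eq:ambient}, the density of $Z(X')$ is less than $\eta$ in both cases.

There are $N^r$ ways to form $X'$ from $x^1,\dots,x^N$. For each of them, the samples not used in $X'$ are independent of $Z(X')$. The probability that $r$ of these samples lie in $Z(X')$ is at most $(2N\eta)^r$. As $(2N^2\eta)^r=4^{-r}\le1/8$, with probability at least $7/8$ every such $Z(X')$ contains fewer than $2r$ of the $2N$ samples, counted with multiplicity. Assume that this holds.

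If $|I|<M$ or $|J|<M$, the lemma follows from $g_{7\delta}\le\beta$. Otherwise let $X=(x^i)_{i\in I}$ and $Y=(y^j)_{j\in J}$, and take $X'$ from Claim~\ref{cl:short}.

Suppose that $Y(X')$ has density at least $\eta$. The second implication of the claim gives $g_{2\delta}(X,Y(X'))\ge0$, and so $g_\delta(X,Y(X'))\ge\delta$. But fewer than $2r$ entries $x$ of $X$ have $g_\delta(x,Y(X'))\ge0$. Hence $g_\delta(X,Y(X'))<2r\beta/M\le\delta$, a contradiction.

Therefore $Z(X')=Y(X')$. By the first implication, fewer than $2r$ entries $y$ of $Y$ have $g_{6\delta}(X,y)\ge0$. So $g_{6\delta}(X,Y)\le2r\beta/M\le\delta$, which gives $g_{7\delta}(X,Y)\le0$.
\end{proof}

\subsection{The hard instance}\label{sec:hard}

Call one of the $2N$ samples \emph{bad} if it agrees with another sample in at least $d$ positions, and \emph{good} otherwise. The expected number of bad samples is at most $4N^2\binom kdq^{-d}\le\delta N/(4\beta)$. So with probability at least $3/4$ there are at most $\delta N/\beta$ of them.

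The $N^2$ variables $f_b(x^i,y^j)$ have mean $1$ and variance at most $\beta q$. They are pairwise independent, because the law of $f_b(x,y)$ for uniform $y$ does not depend on $x$, and vice versa. By Chebyshev's inequality, their average lies outside $[1-\delta,1+\delta]$ with probability at most $\beta q/(\delta N)^2\le1/8$, for each $b$.

Fix an outcome in which these three estimates and Lemma~\ref{lem:sample} all hold. Let $\cS$ consist of the sets represented by the good samples. Write $\sum^*$ for a sum over the pairs $(i,j)$ with $x^i$ and $y^j$ both good. At most $\delta N^2/\beta$ pairs are left out, and $f_0\le\beta$, so
\begin{equation}\label{eq:mass}
\sum\nolimits^*f_0(x^i,y^j)\ge(1-2\delta)N^2\qquad\text{and}\qquad\sum\nolimits^*f_1(x^i,y^j)\le(1+\delta)N^2 .
\end{equation}

\begin{cl}
$\VC(\cS)\le d$, and every member of $\cS$ has size $k=O(dL^3)$.
\end{cl}
\begin{proof}
If a set of size $d+1$ were shattered, each of its subsets of size $d$ would lie in two different members of $\cS$. But different members share fewer than $d$ points.
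\end{proof}

\subsection{Proofs of Theorems~\ref{thm:order} and~\ref{thm:lower}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take a protocol for $\disjS$ with cost $c$ and error $\eps\le\frac12-\frac1L$. Let $P(x,y)$ be the probability that it answers ``disjoint''. Once the coins are fixed, the inputs with this answer form a disjoint union of at most $2^c$ rectangles. Lemma~\ref{lem:sample} therefore gives
$$
\sum\nolimits^*P(x^i,y^j)\,g_{7\delta}(x^i,y^j)\le2^c\beta MN .
$$
We have $P\ge1-\eps$ where $f_0>0$, and $P\le\eps$ where $f_1>0$. By~\eqref{eq:mass}, the left side is at least
$$
\big((1-7\delta)(1-\eps)(1-2\delta)-\eps(1+\delta)-7\delta\big)N^2\ge(1-2\eps-17\delta)N^2\ge\delta N^2 .
$$
Hence $c\ge\log\frac{\delta N}{\beta M}\ge(d-1)L-O(d\log L)$ by Observation~\ref{obs:par}. The last sentence of the theorem follows by comparison with~\eqref{eq:trivial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
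Let $d\ge2$. The upper bound is~\eqref{eq:trivial}. When $L$ exceeds a suitable absolute constant, Theorem~\ref{thm:lower} gives $R(n,d)\ge dL/4$. For smaller $L$, the system $2^{[d]}$ gives $R(n,d)=\Omega(d)$ by~\cite{KS92}. The case $d=1$ is treated in Appendix~\ref{app:one}.
\end{proof}

\section{The upper bounds (Theorem~\ref{thm:upper})}\label{sec:upper}

Throughout this section, $d\ge2$ and a large integer $m$ are fixed, and $n$ is large in terms of both. The constants in $O(1/m)$ depend only on $d$, so these terms are smaller than $\gamma$ for a suitable $m$. We put $b=\lceil n^{1/m}\rceil$, so that $n\le b^m=n^{1+o(1)}$. The other letters of Section~\ref{sec:lower} are free for reuse.

We arrange $\cS$ in a forest in Section~\ref{sec:forest} and give two subroutines in Section~\ref{sec:sub}. The three parts of the theorem are proved after that. We need the following result.

\begin{pro}[Chazelle and Welzl~\cite{CW89}]\label{pro:cw}
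For each $d\ge2$ there is a constant $C_d\ge1$ with the following property. Every $V\subseteq2^{[n]}$ with $\VC(V)\le d$ can be ordered so that, for each $u\in[n]$, at most $C_d|V|^{1-1/d}\log n$ pairs of consecutive sets differ at $u$.
\end{pro}

This is their spanning path theorem, with the members of $V$ as points and the elements of $[n]$ as ranges. The dual shatter function of that range space is $O(t^d)$ by the Sauer--Shelah Lemma.

\subsection{A forest of approximations}\label{sec:forest}

\begin{lem}\label{lem:forest}
There is a rooted forest with levels $0,\dots,m$, whose nodes are labelled by members of $\cS$ and whose leaves, all at level $m$, are in bijection with $\cS$. Each node $v$ has a set $\Mk(v)\subseteq[n]$ of \emph{marked} elements, and for some $\Gamma=n^{O(1/m)}$ the following hold.
\begin{enumerate}
\item[(a)] Level $\ell$ has at most $3^mb^{d\ell}$ nodes, and each node has at most $b^d$ children.
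\item[(b)] All elements are marked at a root. At any other node, the elements at which its label differs from that of its parent are marked.
\item[(c)] A node of level $\ell$ has at most $\Gamma b^{m-\ell}$ marked elements. An element is marked at no more than $\Gamma b^{(d-1)\ell}$ nodes of level $\ell$.
\item[(d)] If $u$ is unmarked at a node of level $\ell$, then for each $\ell'>\ell$ it is marked at no more than $b^{(d-1)(\ell'-\ell)}$ of that node's descendants of level $\ell'$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $N_\ell=3^{m-\ell}b^{d\ell}$. We construct the levels $\cS=V_m\supseteq\dots\supseteq V_0$ with $|V_\ell|\le N_\ell$, starting from $|\cS|\le n^d\le N_m$.

For $\ell\ge1$, order $V_\ell$ by Proposition~\ref{pro:cw} and put $\kappa=C_dN_\ell^{1-1/d}\log n$. The Hamming distances between consecutive sets add up to at most $n\kappa$. Cut the order at every step longer than $n\kappa b^d/N_\ell$, which makes at most $N_\ell/b^d$ cuts. Then split each piece into as few groups of at most $b^d$ consecutive sets as possible. There are at most $2N_\ell/b^d+1\le N_{\ell-1}$ groups. Each group gets a parent labelled by its first set, and these parents form $V_{\ell-1}$. This proves (a).

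Put $\Gamma_0=C_d3^mb^{2d}\log n$. A node of level $\ell$ differs from its parent in at most $n\kappa b^{2d}/N_\ell\le\Gamma_0b^{m-\ell}$ elements. A given element is nonconstant on at most $\kappa$ groups, so at most $\kappa b^d\le\Gamma_0b^{(d-1)\ell}$ nodes of level $\ell$ differ from their parents there. Thus the marks required by (b) satisfy (c) with $\Gamma_0$ in place of $\Gamma$. This is also true at level $0$.

Now go through the levels from $m-1$ to $1$. Mark $u$ at a node whenever (d) would otherwise fail for $u$ at that node. Let $z_\ell b^{m-\ell}$ be the largest resulting number of marks at a node of level $\ell$. The descendants of level $\ell'$ of such a node carry at most $b^{d(\ell'-\ell)}z_{\ell'}b^{m-\ell'}$ marks in total. Each new mark caused by level $\ell'$ accounts for more than $b^{(d-1)(\ell'-\ell)}$ of them. Hence
$$
z_\ell\le\Gamma_0+\sum_{\ell'>\ell}z_{\ell'} .
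$$
The same recurrence holds if $z_\ell b^{(d-1)\ell}$ denotes the number of nodes of level $\ell$ at which a fixed element is marked, because different nodes of a level have disjoint sets of descendants. So (c) holds with $\Gamma=2^m\Gamma_0$.
\end{proof}

From now on we identify a node with its label. The path from a root to the leaf $A$ is written $A_0,\dots,A_m=A$. By (b), if $u$ is unmarked at $A_{j+1},\dots,A_m$, then $u\in A$ if and only if $u\in A_j$.

\subsection{Two subroutines}\label{sec:sub}

\begin{lem}\label{lem:search}
Let a rooted tree of fixed depth $h$ and a bound $K\le n^{O(1)}$ be public. Alice holds a leaf, and Bob holds a set $\cN$ of at most $K$ nodes. For $0<\eta<1$, Bob can learn which nodes of $\cN$ lie on the path to Alice's leaf, with error at most $\eta$, using $\log K+h\log(1/\eta)+O(\sqrt{\log n})$ bits.
\end{lem}
\begin{proof}
Let $K_x$ be the number of nodes of $\cN$ in the subtree rooted at $x$. We may assume that $\cN\ne\emptyset$. Put $s=\lceil\sqrt{\log n}\rceil$, $T=h+(\log K)/s$ and $a=\lceil\log(T/\eta)\rceil$. The public coins give every node an infinite random string.

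Bob walks down from the root. Suppose that he is at an internal node $x$, and let $y$ be the next node on Alice's path. In stage $t=1,2,\dots$, Alice extends her message to the first $ts+a$ bits of the string of $y$. Bob compares it with the strings of the children $y'$ of $x$ that have $K_{y'}\ge2^{-ts}K_x$. There are at most $2^{ts}$ such children. If one matches, he moves to it. If none matches and $2^{ts}\ge K_x$, he stops. Otherwise he asks for another stage. Each reply takes two bits.

Consider the run in which no wrong child matches. Moving from $x$ to $y$ takes at most $1+\log(K_x/K_y)/s$ stages. Stopping takes at most $1+(\log K_x)/s$ stages, and happens only if $K_y=0$. So Bob visits every node of $\cN$ on the path, within $T$ stages and $T(s+2)+ha$ bits. We cut the protocol off at this cost. Each stage of this run produces a wrong match with probability at most $2^{-a}$, so the error is at most $\eta$.
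\end{proof}

The second subroutine lets Bob follow Alice's path at a rate of $d-1$, rather than $d$, per level.

\begin{lem}\label{lem:track}
Let $k\le m$ and $1\le s\le n^{O(1)}$ be public. Alice holds $A\in\cS$. Bob holds a set $D\subseteq[n]$ with $|D|\le s$, and a set $E(v)\subseteq[n]$ for each node $v$. For $0\le j\le k$, let $W_j$ be $1$ if
$$
D\cap\Mk(A_j)\ne\emptyset\quad\text{and}\quad\text{some element of $E(A_j)$ is unmarked at all of }A_{j+1},\dots,A_k,
$$
and $0$ otherwise. Then Bob can compute $W_0,\dots,W_k$, with error at most $1/\log n$, using
$$
\log s+(d-1)k\log b+O(1/m)\log n\quad\text{bits.}
$$
\end{lem}
\begin{proof}
For each $j$, Bob builds a set $\cN_j$ of nodes. He begins with the nodes $v$ of level $j$ that have $D\cap\Mk(v)\ne\emptyset$. If $j<k$, he adds their children. For a proper descendant $x$ of such a $v$, the \emph{survivors} of $x$ are the elements of $E(v)$ that are unmarked at all nodes after $v$ on the path to $x$, including $x$. Bob now goes through the levels $j+1,\dots,k$. For each $x\in\cN_j$ with a survivor, he chooses one survivor $u(x)$. He adds all descendants of $x$ of level at most $k$ at which $u(x)$ is marked.

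Suppose that $\cN_j$ has $z_\ell b^{(d-1)\ell}$ nodes of level $\ell$. By (c) and (a) of Lemma~\ref{lem:forest}, $z_j\le s\Gamma$ and $z_{j+1}\le s\Gamma b$. By (d), $z_{\ell'}\le\sum_{j<\ell<\ell'}z_\ell$ for $\ell'>j+1$. So all $z_\ell$ are at most $2^ms\Gamma b$, and $\bigcup_j\cN_j$ has at most $s\,b^{(d-1)k}n^{O(1/m)}$ nodes. The players join the roots to a new root and apply Lemma~\ref{lem:search} to this union, with $\eta=1/\log n$.

If $A_j\notin\cN_j$, then $W_j=0$. If $A_j\in\cN_j$ and $j=k$, then $W_j=1$ exactly when $E(A_j)\ne\emptyset$. In the remaining case, let $x$ be the deepest node of $\cN_j$ on Alice's path. If $x$ has no survivor, then $W_j=0$. Otherwise $u(x)$ is unmarked on the rest of the path down to level $k$, by the choice of $x$, and so $W_j=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}~(1)}

Apply Lemma~\ref{lem:track} with $k=m$, $D=B$ and $E(v)=B\cap v$. If some $W_j$ is $1$, then an element of $B\cap A_j$ is never marked after level $j$, so it lies in $A$. Conversely, let $w\in A\cap B$, and let $j$ be the last level at which $w$ is marked on the path to $A$. Then $w\in D\cap\Mk(A_j)$ and $w\in E(A_j)$, so $W_j=1$. The cost is $\log s+(d-1+O(1/m))\log n$. \qed

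\subsection{Proof of Theorem~\ref{thm:upper}~(2)}

Put $\tau=3/(d+4)$, $k=\lceil(1-\tau)m\rceil$ and $t=m\Gamma b^{m-k}=n^{\tau+O(1/m)}$. Let $D=B\triangle B_k$. By Lemma~\ref{lem:forest}, $|D|\le t$. For a node $v$ of level $k$, let $h(u,v)$ be the number of leaves below $v$ that differ from $v$ at $u$. On the path to each such leaf, $u$ is marked at some level $\ell>k$. So for every $u$,
\begin{equation}\label{eq:h}
\sum_vh(u,v)\le\sum_{\ell>k}\Gamma b^{(d-1)\ell}\,b^{d(m-\ell)}\le t\,b^{(d-1)m}.
\end{equation}
Put $\xi=1/(16t)$ and $\eta=\xi/2$. We use two tests, each of which may \emph{report} an intersection.

\paragraph{Test I.}
\begin{description}
\item[Step-1] For each node $v$ of level $k$, Bob looks for an element $u(v)\in B\cap v$ with $h(u(v),v)\le\sum_{u\in D}h(u,v)$. He sets $D(v)=D\cup\{u(v)\}$ if there is one, and $D(v)=D$ otherwise. He \emph{lists} the leaves below $v$ that differ from $v$ somewhere in $D(v)$.
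\item[Step-2] The players apply Lemma~\ref{lem:search}, with error $\eta$, to the tree of depth two formed by a new root, level $k$ and the leaves. The set $\cN$ consists of all nodes of level $k$ and all listed leaves.
\item[Step-3] If $A$ is listed, Bob knows $A$ and reports if $A\cap B\ne\emptyset$. Otherwise $A$ agrees with $A_k$ on $D(A_k)$, and he reports if $A_k\cap B\cap D(A_k)\ne\emptyset$.
\end{description}

By~\eqref{eq:h}, at most $2t^2b^{(d-1)m}$ leaves are listed. Level $k$ has at most $n^{d(1-\tau)+O(1/m)}$ nodes, and $d(1-\tau)=d-3+4\tau\le d-1+2\tau$. So $|\cN|\le n^{d-1+2\tau+O(1/m)}$. Including the term $2\log(1/\eta)$, the test costs $(d-1+4\tau+O(1/m))\log n$ bits. It makes a false report only if the search fails.

\paragraph{Test II.}
\begin{description}
\item[Step-1] Bob sends the node $B_k$.
\item[Step-2] If $A\cap B_k\ne\emptyset$, Alice names an element $u^*$ of this set. She takes it outside $A_k$ if she can. Otherwise she takes one that maximizes $h(u^*,A_k)$.
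\item[Step-3] They toss a fair coin. On heads, Alice names a uniform element of $A\cap B_k$. On tails, Bob names a uniform element of $D$. Nothing is named if the set is empty.
\item[Step-4] They report if a named element lies in $A\cap B$.
\end{description}

This test costs $(d(1-\tau)+2+O(1/m))\log n=(d-1+4\tau+O(1/m))\log n$ bits, and it never makes a false report.

\begin{cl}\label{cl:two}
Let $A\cap B\ne\emptyset$. Then Test~II reports with probability at least $1/(4t)$. Moreover, either Test~II always reports, or Test~I reports whenever its search succeeds.
\end{cl}
\begin{proof}
At most $t$ elements of $A\cap B_k$ lie outside $B$. So if $A\cap B_k$ meets $B$, Alice's random element lies in $B$ with probability at least $1/(2t)$. Otherwise $D$ meets $A\cap B$, and Bob's random element lies in $A\cap B$ with probability at least $1/t$. This proves the first statement.

Let $w\in A\cap B$ and $v=A_k$. Suppose that Test~I does not report although its search succeeds. Then $A$ is not listed, so $A$ agrees with $v$ on $D(v)$, and $v\cap B\cap D(v)=\emptyset$. It follows that $w\notin D$ and that no element $u(v)$ exists. In particular $w\in A\cap B_k$, so $u^*$ is defined.

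Assume that $u^*\notin B$. Then $u^*\in D$, and hence $u^*\in v$. By Alice's rule, $A\cap B_k\subseteq v$ and $h(w,v)\le h(u^*,v)$. So $w$ could serve as $u(v)$, a contradiction. Therefore $u^*\in A\cap B$, and Test~II always reports.
\end{proof}

The protocol runs Test~I with probability $\frac12-\xi$ and Test~II with probability $\frac12+\xi$. After a report it answers ``intersecting''. Without a report, it gives this answer with probability $\frac13-\eta$.

On disjoint inputs the error is at most $\eta/2+\frac13-\eta<\frac13$. On intersecting inputs, Claim~\ref{cl:two} shows that a report occurs with probability at least
$$
\min\left\{\tfrac12+\xi,\ \left(\tfrac12-\xi\right)(1-\eta)+\tfrac1{8t}\right\}\ge\tfrac12+\xi-\tfrac\eta2=\tfrac12+\tfrac{3\eta}2 .
$$
So the error is at most $(\frac12-\frac{3\eta}2)(\frac23+\eta)<\frac13$. Since $4\tau=12/(d+4)$, the proof is complete. \qed

\subsection{Proof of Theorem~\ref{thm:upper}~(3)}

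For $j\le k$, let $Q_{j,k}(A)$ be the set of elements of $A_j$ that are marked at $A_j$ and unmarked at $A_{j+1},\dots,A_k$. Sorting elements by their last mark gives $A=\bigcup_jQ_{j,m}(A)$. Let $Y_{j,j'}(k,k')$ be $1$ if $Q_{j,k}(A)$ meets $Q_{j',k'}(B)$, and $0$ otherwise. Then
$$
T=\sum_{j,j'=0}^mY_{j,j'}(m,m)
$$
is $0$ if $A\cap B=\emptyset$, and at least $1$ otherwise.

Call a bit \emph{cheap} if Lemma~\ref{lem:track} computes it with $D=\Mk(B_k)$ and depth parameter at most $k$, for some $k$, or does so with the roles of the players exchanged. We may take $s=\Gamma b^{m-k}$. As $d\ge2$, the cost of a cheap bit is at most
$$
\big((m-k)+(d-1)k\big)\log b+O(1/m)\log n\le(d-1+O(1/m))\log n .
$$

\begin{cl}
There are an integer $t\le(m+1)^2(4m+1)$, signs $\sigma_i\in\{-1,1\}$ and cheap bits $X_i$, all specified independently of the inputs, such that $T=\sum_{i=1}^t\sigma_iX_i$.
\end{cl}
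\begin{proof}
Fix $j,j'$ and write $Y=Y_{j,j'}$. For $k\ge j$, let $\chi_k$ indicate that $\Mk(B_k)$ meets $\Mk(A_j)$. For $k'\geq j'$, use Lemma~\ref{lem:track} with depth $k$, $D=\Mk(B_k)$ and $E(v)=v\cap\Mk(v)\cap Q_{j',k'}(B)$. Then $W_j=\chi_kY(k,k')$, so this product is cheap.

With $k_0=\max\{j,j'\}$ we have
$$
Y(m,m)=Y(k_0,k_0)+\sum_{k=k_0+1}^m\Big(\big[Y(k,k)-Y(k,k-1)\big]+\big[Y(k,k-1)-Y(k-1,k-1)\big]\Big).
$$
If $k_0=j'$, then $Q_{j',k_0}(B)\subseteq\Mk(B_{k_0})$. So $Y(k_0,k_0)=\chi_{k_0}Y(k_0,k_0)$ is cheap. The case $k_0=j$ is symmetric.

Next, $Q_{j',k}(B)=Q_{j',k-1}(B)\setminus\Mk(B_k)$ and $Q_{j,k}(A)\subseteq\Mk(A_j)$. Hence the first bracket vanishes when $\chi_k=0$. It therefore equals $\chi_kY(k,k)-\chi_kY(k,k-1)$, a difference of two cheap bits. The second bracket is handled in the same way with the players exchanged, using $D=\Mk(A_k)$ and depth $k-1$.
\end{proof}

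The players choose $i\in[t]$ uniformly and compute $X_i$. They answer ``intersecting'' with probability $\frac12+\frac14\left(\sigma_iX_i-\frac1{2t}\right)$. Up to an error of $1/\log n$, the overall probability of this answer is
$$
\frac12+\frac{T-1/2}{4t}.
$$
For large $n$, the protocol thus errs with probability at most $\frac12-\frac1{9t}$, and $t$ depends only on $m$. \qed

\section{Conclusion and Discussion}

We have determined $R(n,d)$ up to a constant factor for all $n$ and $d$, and up to a factor $1+o(1)$ when $d$ and $n/d$ both grow. A protocol that computes $A\cap B$ also decides disjointness, and a one way protocol is a special case of an interactive one. So Theorem~\ref{thm:lower} gives the same first order asymptotics for the two other randomized measures studied in~\cite{BCGMP}.

One case of the leading constant remains open. When $d$ is fixed, the error is $1/3$ and the set sizes are unrestricted, we have shown only that
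$$
d-1-o(1)\ \le\ \frac{R(n,d)}{\log n}\ \le\ d-1+\min\left\{1,\frac{12}{d+4}\right\}+o(1).
$$

\begin{problem}
Is $R(n,d)=(d-1+o(1))\log n$ for every fixed $d\ge2$?
\end{problem}

By Theorem~\ref{thm:upper}, a counterexample would need sets of size $n^{\Omega(1)}$, and its extra hardness would have to disappear as the error approaches $1/2$. We also do not know whether the term $d\log\log(n/d)$ in Theorem~\ref{thm:lower} is necessary.

\appendix

\section{VC dimension one}\label{app:one}

Let $\VC(\cS)\le1$. If $\cS\times\cS$ contains no disjoint pair, the function is constant. Otherwise fix a disjoint pair $(A^*,B^*)$ and split $[n]$ into the two parts $A^*$ and $[n]\setminus A^*$. Each part is avoided by some member of $\cS$.

Put $\cS_u=\{A\in\cS:u\in A\}$. If $u\ne u'$ lie in the same part, then the empty trace on $\{u,u'\}$ occurs, so one of the other three traces does not. Thus $\cS_u$ and $\cS_{u'}$ are nested or disjoint. Within a part, the distinct maximal families $\cS_u$ are therefore pairwise disjoint. The sets $A$ and $B$ meet in that part if and only if they belong to the same maximal family. Two equality tests decide this for both parts, using $O(1)$ bits with public coins.

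\section{Lines in the plane}\label{app:lines}

In the geometric problem of~\cite{BCGMP}, a set $G\subset\mathbb Z^2$ of $n$ points is fixed and each player holds $d$ lines. The players must decide whether a line of Alice meets a line of Bob at a point of $G$. The $\log\log$ factor can be removed here too.

\begin{pro}
For $n\ge9d$ there is a set $G$ for which this problem has randomized complexity $\Omega(d\log(n/d))$.
\end{pro}
\begin{proof}
Let $k=\lfloor\log_3(n/d)\rfloor\ge2$, and identify the subsets of $[k]$ with the integers $0,\dots,2^k-1$. Let $G$ contain the $d3^k$ points $(i2^k+a,\,i2^k+b)$ with $0\le i<d$ and $a\cap b=\emptyset$. Add points with negative coordinates until $|G|=n$.

Given subsets $a_i,b_i$ of $[k]$, Alice takes the vertical lines $x=i2^k+a_i$ and Bob takes the horizontal lines $y=i2^k+b_i$. Two of these lines meet in $G$ if and only if $a_i\cap b_i=\emptyset$ for some $i$. This is the OR of $d$ instances of disjointness on $k$ points, which needs $\Omega(dk)$ bits by Jayram, Kumar and Sivakumar~\cite{JKS03}. The proof in~\cite{BCGMP} reduces from the same problem.
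\end{proof}

\end{document}
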